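\documentclass[onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\title{One-bit quantizers with a rare output:\\ exact values of agreement and information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study one-bit quantizers of correlated strings whose output has a prescribed bias, and determine two optimal values exactly when that bias is small. First, for a doubly symmetric binary source, the least probability of disagreement between two quantizers with small, comparable biases equals its value for Gaussian threshold functions. Thus Borell's inequality holds for small subsets of the discrete cube, with no assumption on influences and no error term. Second, for every binary-input symmetric channel other than an erasure channel, the largest mutual information between the output string and a bit of small bias computed from the input string equals the corresponding Gaussian value. It therefore depends on the channel only through its maximal correlation. This solves the fixed-mean most informative Boolean function problem for all small means. In both problems Hamming balls approach the optimum and no finite blocklength attains it. The proof combines random restrictions, a refined level-1 inequality, and a maximum principle that removes the error term entirely.
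\end{abstract}

\section{Introduction}
Let $(X^n,Y^n)$ consist of $n$ i.i.d.\ copies of a pair $(X,Y)$, and let each string be quantized to one bit, by functions $f$ and $g$ with prescribed biases $p=\E f(X^n)$ and $q=\E g(Y^n)$. We ask how small
\begin{align}
\Pr(f(X^n)\neq g(Y^n))=p+q-2\E[f(X^n)g(Y^n)]
\end{align}
can be when $n$ is unrestricted. Equivalently, we ask for the binary maximal correlation under a constraint on the biases. The problem goes back to Witsenhausen~\cite{Wit}, who bounded the correlation of the two bits by the maximal correlation $\rho_m(X;Y)$. Drach, Berg, Ordentlich and Shayevitz~\cite{DBOS} recently sharpened this bound by charging the quantizers for their mean squared error. These bounds apply to general sources, but they do not identify the optimum.

Even for the doubly symmetric binary source (DSBS), where $X,Y$ are uniform signs with $\E[XY]=\rho\in(0,1)$, the optimum is known only at isolated points, such as $p=q=1/2$~\cite{Wit} and $p=q=1/4$~\cite{YT}. There subcubes are optimal. The natural competitors are Hamming balls, for which $\E[fg]$ tends, by the central limit theorem, to
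\begin{align}
\Lambda_\rho(p,q)\triangleq\Pr\big(Z\le\Phi^{-1}(p),\ Z'\le\Phi^{-1}(q)\big),
\end{align}
where $Z,Z'$ are standard Gaussians with correlation $\rho$. Borell~\cite{Borell} proved that $\Lambda_\rho$ is optimal for a Gaussian source. On the cube, his bound holds up to a small error for functions with small influences~\cite{MOO}, and it fails for dictators. Without an assumption on influences, hypercontractivity gives $\E[fg]\le p^{2/(1+\rho)}$ for $p=q$~\cite{OD}, which exceeds $\Lambda_\rho(p,p)$ by a factor of order $(\log(1/p))^{\rho/(1+\rho)}$. For exponentially small sets the optimal exponent was studied in~\cite{OPS,KS}. The closest result to ours is due to Yu~\cite{Yu}, who proved that the level-1 Fourier weight of a sufficiently small set is at most its Gaussian value. That weight is the coefficient of $\rho$ in $\E[f(X^n)f(Y^n)]$.

A second question about one-bit quantizers is how large $I(f(X^n);Y^n)$ can be. Courtade and Kumar~\cite{CK} conjectured that dictators are optimal for the DSBS when the bias is free, and proofs were announced in 2026 (see, e.g.,~\cite{KT}). This leaves open the optimum at a prescribed bias. Kindler, O'Donnell and Witmer~\cite{KOW} showed that lexicographic sets, the conjectured optimizers at fixed bias, are not always optimal, and they treated the spherical and Gaussian analogues.

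In this work we answer both questions exactly for small biases. For the DSBS we prove (Theorem~\ref{thm:agree}) that there are $p_0,\zeta>0$, depending only on $\rho$, such that
\begin{align}
\inf_{n,f,g}\Pr(f(X^n)\neq g(Y^n))=p+q-2\Lambda_\rho(p,q)\qquad\text{whenever }q^{1+\zeta}\le p\le q\le p_0.\label{eq:intro1}
\end{align}
For a uniform bit $X$ sent through any symmetric channel other than an erasure channel, we prove (Theorem~\ref{thm:info}) that for all small $p$,
\begin{align}
\sup_{n,f}I(f(X^n);Y^n)=I\big(\one\{Z\le\Phi^{-1}(p)\};Z'\big),\label{eq:intro2}
\end{align}
where now $Z,Z'$ have correlation $\rho_m(X;Y)$. These are equalities at each fixed bias, not asymptotic statements as the bias vanishes. To our knowledge they are the first exact solutions of either problem on an open set of biases. We do not compute the thresholds numerically, and we do not treat moderate biases or very unequal ones.

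The proof reveals the coordinates at random times and tracks the conditional mean of $f$. It follows the scheme of Eldan's proof of Borell's theorem~\cite{Eldan}, in which the level-1 inequality limits the speed of this martingale. On the cube the martingale jumps, and the Gaussian level-1 inequality fails once the mean is no longer small. We show that the first effect is harmless in the tail. The second occurs rarely, but it leaves a positive error. The main step is to bound that error by a power \emph{larger than one} of the level-1 deficit of $f$, and then to deduce from a maximum principle that it vanishes. This mechanism is the one that creates dead cores in diffusion equations with strong absorption~\cite{BS}.

Section~\ref{sec:prelim} sets up the restriction process. Section~\ref{sec:general} proves one inequality for a class of convex functionals. Section~\ref{sec:apps} derives \eqref{eq:intro1} and \eqref{eq:intro2} from it, and Section~\ref{sec:examples} shows that a small bias and the exclusion of erasure channels are both needed. Two technical lemmas are proved in the appendices.

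\section{Preliminaries}\label{sec:prelim}
\subsection{Notations and definitions}
Logarithms are natural, and $X^n$ is uniform on $\{-1,1\}^n$. A \emph{quantizer} is a function $f:\{-1,1\}^n\to[0,1]$, whose value is the probability of emitting $1$ using private randomness. Boolean functions are a special case. We write
\begin{align*}
u=\E f,\qquad \hat f_i=\E[f(X^n)X_i],\qquad m_i=\hat f_i/u,\qquad K=\sum_i\hat f_i^4,\qquad Q=\sum_i m_i^4,
\end{align*}
with $m=0$ if $u=0$, and we write $u(f),K(f)$ when the function must be named. Note that $|\hat f_i|\le\min\{u,1-u\}$ and $K\le1$. The Euclidean norm of $\hat f=(\hat f_1,\dots,\hat f_n)$ is $|\hat f|$.

Let $Z$ be a standard Gaussian with density $\varphi$ and distribution function $\Phi$. For $u\in(0,1)$ put
\begin{align*}
t=\Phi^{-1}(u),\qquad \U(u)=\varphi(t),\qquad R=R(u)=\U(u)/u.
\end{align*}
Given $Z\le t$, the mean of $Z$ is $-R$ and its variance is $1-R(R+t)$. Together with direct differentiation, this gives
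\begin{align}
0<R(R+t)<1,\qquad \frac{dt}{d\log u}=\frac1R,\qquad \frac{dR}{d\log u}=-(R+t).\label{eq:mills}
\end{align}
For $u\le1/2$ we have $R\ge\max\{|t|,\sqrt{2/\pi}\}$ and $t^2\le2\log(1/u)$, and $R^2$ is within constant factors of $\log(1/u)$.

For $0\le\beta\le3/2$ and $|m|\le1$ define
\begin{align*}
\psi_\beta(m)=\int_0^{|m|}(|m|-y)(1-y^2)^{-\beta}\,dy.
\end{align*}
Then $\psi_0(m)=m^2/2$, and $\psi_1(m)=\sum_{j\ge1}\frac{m^{2j}}{2j(2j-1)}$ is the relative entropy of a sign of mean $m$ with respect to a uniform sign. Differentiating in $\beta$ shows that, for an absolute constant $C$,
\begin{align}
\tfrac1{12}(\beta'-\beta)m^4\le\psi_{\beta'}(m)-\psi_\beta(m)\le C(\beta'-\beta)m^4,\qquad\beta\le\beta'.\label{eq:psi}
\end{align}

\subsection{Random restrictions}
Fix each coordinate to a uniform sign at an independent exponential time of rate one. By time $s$ a coordinate has been fixed with probability $r_s=1-e^{-s}$. We regard the restricted function $f^z$ as a quantizer that ignores the fixed coordinates. The restrictions of $f$ form a finite Markov chain. For a functional $F$, write $P_sF(f)=\E F(f^z)$ for its expectation at time $s$. The generator is
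\begin{align*}
\G F(f)=\sum_i\Big[\tfrac12F(f|_{x_i=1})+\tfrac12F(f|_{x_i=-1})-F(f)\Big].
\end{align*}
We have $P_su=u$ and $P_s\hat f_i=e^{-s}\hat f_i$. A function $B$ on $[0,1]$ is identified with the functional $B(u(f))$. If $B$ is convex, continuous, and twice differentiable on $(0,1)$, then
\begin{align}
\G B(f)=\sum_i\int_0^{|\hat f_i|}(|\hat f_i|-y)\,\frac{B''(u+y)+B''(u-y)}2\,dy.\label{eq:gen}
\end{align}
For a time-dependent functional, differentiating $P_{T-s}F_s$ in $s$ gives
\begin{align}
F_T-P_TF_0=\int_0^TP_{T-s}(\partial_sF_s-\G F_s)\,ds.\label{eq:duhamel}
\end{align}
The next lemma is a form of hypercontractivity for the erasure channel (cf.~\cite{NW}).

\begin{lemma}[Moments]\label{lem:mom}
For every quantizer and $1\le k\le3$, we have $P_su^k\le u^{k/(1+(k-1)r_s)}$.
\end{lemma}
\begin{proof}
The law with density $f/u$ has relative entropy at most $\log(1/u)$ and coordinate means $m_i$. Superadditivity gives $\sum_i\psi_1(m_i)\le\log(1/u)$, as in~\cite{IMR}. For $1\le b\le3$, convexity in the exponent gives $\frac12[(1+y)^{b-2}+(1-y)^{b-2}]\le(1-y^2)^{-1}$. Hence $\G u^b\le b(b-1)u^b\log(1/u)$ by \eqref{eq:gen}. The exponent $b_s=k/(1+(k-1)r_s)$ satisfies $b_s'=-b_s(b_s-1)$, so $\partial_su^{b_s}\ge\G u^{b_s}$. Now apply \eqref{eq:duhamel}.
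\end{proof}

\section{A general upper bound for rare outputs}\label{sec:general}
Our aim is to compare $P_T\Psi(f)$, for a convex $\Psi$, with the value $B_T(u)$ attained by a Gaussian threshold function of the same mean.

\subsection{A refined level-1 inequality}
The following lemma sharpens the entropy bound used above. The gain of $\psi_\beta$ over $m^2/2$ will pay for the jumps of the restriction process. The proof, in Appendix~\ref{app:level}, starts from exponential tilting, as does Yu's~\cite{Yu}.

\begin{lemma}[Refined level-1 inequality]\label{lem:level}
For each $0\le\beta<1$ there is $C_\beta$ such that every quantizer with $0<u\le1/2$ satisfies
\begin{align*}
\sum_i\psi_\beta(m_i)\le\frac{R^2}2+C_\beta\frac QR.
\end{align*}
\end{lemma}
Taking $\beta=0$, and then $\beta=1/2$ with \eqref{eq:psi}, we get absolute constants $C,u_*>0$ such that
\begin{align}
|\hat f|^2\le\U(u)^2+CK/u^2\quad(0<u\le1/2),\qquad\qquad|\hat f|\le\U(u)\quad(0<u\le u_*).\label{eq:level}
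\end{align}
The second inequality is Yu's theorem.

\subsection{The Gaussian value}
\begin{definition}[Regular potential]
Let $1\le a\le2$ and $L\ge1$. A continuous $\Psi:[0,1]\to\mathbb R$ is \emph{$(a,L)$-regular} if $\Psi''(u)=\U(u)^{a-2}e^{\vartheta(t)}$ on $(0,1)$, where $\vartheta\in C^2(\mathbb R)$ satisfies $|\vartheta(0)|\le L^2$, $|\vartheta'|\le L$ and $|\vartheta''|\le L^2$.
\end{definition}

For the rest of this section fix $\rho\in(0,1)$, $a\in[1,2]$ and $\eta\ge0$, with $\eta>0$ if $a=1$. Put
\begin{align*}
T=\log\frac1{1-\rho},\qquad\nu=\frac{(1-\rho)^2}{120},\qquad k=\frac{3+\rho}2,\qquad1+\gamma=\frac k{1+\rho},
\end{align*}
so that $r_T=\rho$, $1<k<2$ and $0<\gamma<1/2$. The positive constants $c,C$ depend only on $\rho,a,\eta$, and $x\lesssim y$ means $x\le e^{CL^2}y$. All times lie in $[0,T]$.

Let $\Psi$ be $(a,L)$-regular. With $r=r_s$, define
\begin{align}
B_s(u)=\E\,\Psi\Big(\Phi\Big(\frac{t+\sqrt r\,Z}{\sqrt{1-r}}\Big)\Big),\label{eq:B}
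\end{align}
and $B_s=\Psi$ at $u\in\{0,1\}$. In the variable $t$ this is the semigroup generated by $\frac12(\partial_t^2+t\partial_t)=\frac12\U^2\partial_u^2$. Thus
\begin{align}
B_0=\Psi,\qquad\partial_sB_s=\tfrac12\U^2B_s''.\label{eq:pde}
\end{align}
Differentiating \eqref{eq:B} and completing the square gives $B_s'(u)=\E\,\Psi'(\Phi(\sqrt{1-r}\,t+\sqrt r\,Z))$. Differentiating and completing the square once more,
\begin{align}
B_s''(u)=\frac{\sqrt{1-r}}{\U(u)}\,\E\big[(\varphi^{a-1}e^{\vartheta})(\sqrt{1-r}\,t+\sqrt r\,Z)\big]=\U(u)^{a_s-2}e^{\vartheta_s(t)},\qquad a_s=\frac a{1+(a-1)r}.\label{eq:B2}
\end{align}
Here $\vartheta_s(t)$ is a bounded constant plus $\log\E e^{\vartheta(\lambda t+\lambda'Z)}$, for some $\lambda,\lambda'\in[0,1]$. Consequently
\begin{align*}
|\vartheta_s(0)|\le CL^2,\qquad|\vartheta_s'|\le L,\qquad|\vartheta_s''|\le2L^2.
\end{align*}
We also note that $1\le a_s\le2/(1+r_s)$ and $-2\le a_s'\le0$.

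\subsection{The defect of the Gaussian value}
Define
\begin{align*}
H_s(f)=\frac{B_s''(u)K}{\min\{u,1-u\}^2},\qquad D_s=\partial_sB_s-\G B_s+\eta H_s,
\end{align*}
both being zero when $u\in\{0,1\}$. If $D_s$ were nonnegative everywhere, \eqref{eq:duhamel} would finish the comparison. It is nonnegative in the tails, with room to spare.

\begin{lemma}[Defect]\label{lem:defect}
There are $u_0,\varepsilon\in[e^{-CL^2},1]$, with $u_0\le u_*$ and $R(u_0)\ge2$, such that the following holds. Put $\delta=1-|\hat f|/\U(u)\in[0,1]$ if $0<u\le u_0$, and $\delta=0$ otherwise. Then every quantizer satisfies $D_s\ge2A_s-\Gamma$, where
\begin{align*}
A_s=\varepsilon\,u^{a_s+\nu}(\delta+Q),\qquad\Gamma=\varepsilon^{-1}K\,\one\{u>u_0\}.
\end{align*}
\end{lemma}
\begin{proof}
Let $\beta_s=2-a_s\in[0,1]$, which is nondecreasing in $s$. By \eqref{eq:psi} we can choose $\beta^+\in(\beta_T,3/2]$ and $\beta^*<1$ with
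\begin{align}
\psi_{\beta^+}(m)-\eta m^4\le\psi_{\beta^*}(m)-cm^4.\label{eq:slack}
\end{align}
Indeed, if $a>1$ take $\beta_T<\beta^+<\beta^*<1$. If $a=1$, take $\beta^*<1<\beta^+$ close enough to $1$.

\emph{The tail $0<u\le u_0$.} By \eqref{eq:mills} and \eqref{eq:B2}, the first two derivatives of $\log B_s''(u)+\beta_s\log u$ with respect to $\log u$ are
\begin{align*}
\frac{\beta_s(R+t)+\vartheta_s'}R\qquad\text{and}\qquad\frac{\beta_s+\vartheta_s''+(\beta_st+\vartheta_s')(R+t)}{R^2}.
\end{align*}
Both are $O(L/R)$ once $R\ge L$. Given a small constant $\epsilon$, they are therefore at most $\epsilon$ in absolute value on $(0,2u_0]$, where $u_0=e^{-CL^2}$ with $C$ large. So for $|y|<1$,
\begin{align*}
w(y)\triangleq\frac{B_s''(u(1+y))}{B_s''(u)}=(1+y)^{-\beta_s}e^{\omega(\log(1+y))},\qquad\omega(0)=0,\quad|\omega'|,|\omega''|\le\epsilon.
\end{align*}
Concavity of $x^{\beta_s}$ gives $\frac12[(1+y)^{-\beta_s}+(1-y)^{-\beta_s}]\le(1-y^2)^{-\beta_s}$. For $|y|\le1/2$, the factor $e^\omega$ changes $w''$ by $O(\epsilon)$, and so changes the even part of $w$ by $O(\epsilon y^2)$. For $|y|\ge1/2$ we have $|\omega(\log(1+y))|\le3\epsilon\log\frac1{1-y^2}$. Thus, for $\epsilon$ small enough,
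\begin{align*}
\tfrac12[w(y)+w(-y)]\le(1-y^2)^{-\beta_s-O(\epsilon)}\le(1-y^2)^{-\beta^+}.
\end{align*}
By \eqref{eq:gen} and \eqref{eq:pde},
\begin{align*}
D_s\ge u^2B_s''(u)\,\Xi,\qquad\Xi=\frac{R^2}2-\sum_i\psi_{\beta^+}(m_i)+\eta Q.
\end{align*}
Lemma~\ref{lem:level} and \eqref{eq:slack} give $\Xi\ge cQ$, after decreasing $u_0$. Also $\Xi\ge\frac12(R^2-|m|^2)-CQ\ge\frac12\delta-CQ$. A convex combination of the two bounds gives $\Xi\ge c(\delta+Q)$. Finally,
\begin{align*}
u^2B_s''(u)=u^{a_s}R^{a_s-2}e^{\vartheta_s(t)}\gtrsim u^{a_s}R^{-1}e^{-L|t|}\gtrsim u^{a_s+\nu},
\end{align*}
since $L|t|\le\frac\nu2\log(1/u)+L^2/\nu$. This proves the lemma for $u\le u_0$.

\emph{The range $u_0<u\le1/2$.} The $i$th term of $\G B_s$ is at most $\frac12B_s''(u)\hat f_i^2+e^{CL^2}\hat f_i^4$. For $|\hat f_i|\le u_0/2$ this is Taylor's theorem, since $|B_s''''|\lesssim1$ on $[u_0/2,1-u_0/2]$. For $|\hat f_i|>u_0/2$ it holds because the term is at most
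\begin{align*}
\int_0^1\min\{y,1-y\}B_s''(y)\,dy=\int\Phi(-|t|)\varphi(t)^{a_s-1}e^{\vartheta_s(t)}\,dt\lesssim1.
\end{align*}
With \eqref{eq:level} and \eqref{eq:pde}, we obtain $D_s\ge-e^{CL^2}K$.

\emph{The range $u>1/2$.} Replacing $f$ by $1-f$ and $\vartheta(t)$ by $\vartheta(-t)$ preserves $D_s$, so again $D_s\ge-e^{CL^2}K$. Since $A_s\le u_0^{-4}K$ whenever $u>u_0$, the lemma follows for $\varepsilon=e^{-CL^2}$ with $C$ large.
\end{proof}

\subsection{The cost of leaving the tail}
Half of the term $2A_s$ will be used to cancel $\Gamma$. Define
\begin{align}
V_s=\int_0^sP_\sigma(\Gamma-A_{s-\sigma})\,d\sigma,\qquad\text{so that}\qquad V_0=0,\quad\partial_sV_s=\G V_s+\Gamma-A_s.\label{eq:V}
\end{align}
To bound $V_s$ we need to know that restrictions of an approximate threshold function have small $K$. The next lemma is proved in Appendix~\ref{app:restr}.

\begin{lemma}[Restrictions near a threshold function]\label{lem:restr}
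Let $\theta$ be a unit vector, $\kappa=\sum_i\theta_i^4$, and $\ell(x)=\langle\theta,x\rangle-b$. Let $f,f^*$ be quantizers with $\one\{\ell>0\}\le f^*\le\one\{\ell\ge0\}$, and put $h=|f-f^*|\min\{|\ell|,1\}$. If a restriction $z$ leaves free a set $F$ of coordinates with $\sum_{i\in F}\theta_i^2\ge(1-\rho)/2$, then
\begin{align*}
K(f^z)\le C\kappa+C\,u(h^z)^k.
\end{align*}
\end{lemma}

\begin{lemma}[Superlinear error bound]\label{lem:super}
There are $N\le e^{CL^2}$ and $u_1\in[e^{-CL^2},u_0]$ such that $V_s\le Nu^{a_s+4\nu}$ for every quantizer, and
\begin{align*}
V_s\le Nu^{a_s+4\nu}\,\delta^{1+\gamma}\qquad\text{if }u\le u_1.
\end{align*}
\end{lemma}
\begin{proof}
We may assume $u>0$. Suppose first that $u\le u_0$. Take $\theta=\hat f/|\hat f|$, or any unit vector if $\hat f=0$. Choose $b$ and $f^*$ in Lemma~\ref{lem:restr} so that $\E f^*=u$. Applying \eqref{eq:level} to $f^*$,
\begin{align}
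\E h\le\E[(f^*-f)\ell]=\langle\theta,\widehat{f^*}\rangle-|\hat f|\le\delta\,\U(u)=\delta uR.\label{eq:close}
\end{align}

Let $z$ be the restriction at a time $\sigma\le s$, and write $r=r_s$ and $\alpha=2/(1+r)\ge a_s$. Let $\mathcal E$ be the event $u(f^z)>u_0$. By Markov's inequality and Lemma~\ref{lem:mom},
\begin{align*}
\Pr(\mathcal E)\le u_0^{-3}u^{3/(1+2r)}\lesssim u^{\alpha+(1-\rho)/6}.
\end{align*}
By H\"older's inequality, Lemma~\ref{lem:mom} applied to $h$, and \eqref{eq:close},
\begin{align*}
\E\big[\one_{\mathcal E}\,u(h^z)^k\big]\le\Pr(\mathcal E)^{1-k/2}(\delta uR)^{k/(1+r)}\lesssim u^{\alpha+5\nu}R^2\delta^{1+\gamma}\lesssim u^{\alpha+4\nu}\delta^{1+\gamma}.
\end{align*}
Here we used $(1-k/2)(1-\rho)/6=5\nu$.

The sum $\sum_{i\in F}\theta_i^2$ has mean $e^{-\sigma}\ge1-\rho$. By Hoeffding's inequality, the hypothesis of Lemma~\ref{lem:restr} fails with probability at most $e^{-c/\kappa}$. It fails together with $\mathcal E$ with probability at most $\Pr(\mathcal E)^{1-\nu}e^{-c\nu/\kappa}\lesssim u^{\alpha+4\nu}\kappa$. On that event we use $K\le1$. Altogether,
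\begin{align}
P_\sigma\Gamma(f)\lesssim u^{a_s+4\nu}\big(\kappa+\delta^{1+\gamma}\big).\label{eq:bad}
\end{align}

For $1\le b'\le4$, the function $(x,u)\mapsto x^4u^{b'-4}$ is jointly convex on the cone $|x|\le u$. Jensen's inequality therefore gives, for $\sigma\le\min\{s,\nu\}$,
\begin{align*}
P_\sigma A_{s-\sigma}(f)\ge\varepsilon e^{-4\sigma}u^{a_{s-\sigma}+\nu}Q\gtrsim u^{a_s+3\nu}Q.
\end{align*}
Since $\min\{s,\nu\}\ge cs$, combining this with \eqref{eq:bad} yields
\begin{align*}
V_s(f)\le s\Big[e^{CL^2}u^{a_s+4\nu}\big(\kappa+\delta^{1+\gamma}\big)-e^{-CL^2}u^{a_s+3\nu}Q\Big].
\end{align*}
If $\delta\le1/2$, then $Q=|m|^4\kappa\ge(R/2)^4\kappa\ge\kappa$. The negative term then absorbs the term in $\kappa$, provided $u\le u_1=e^{-CL^2}$ with $C$ large. If $\delta>1/2$, then $\kappa\le1\le4\delta^{1+\gamma}$. This proves the second assertion. The first follows from it for $u\le u_1$, and from $V_s\le T/\varepsilon$ for $u>u_1$, after enlarging $N$.
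\end{proof}

\subsection{Removing the error}
Lemma~\ref{lem:super} says that a positive value of $V_s$ forces a deficit $\delta$ at least of order $V_s^{1/(1+\gamma)}$. By \eqref{eq:V}, this deficit pulls $V_s$ down. Because the exponent is less than one, it keeps $V_s$ from ever becoming positive deep in the tail.

\begin{theorem}[Exact Gaussian bound]\label{thm:main}
There is $C=C(\rho,a,\eta)$ such that, for every $(a,L)$-regular $\Psi$, every $n$, and every quantizer $f$ of mean $0<p\le e^{-CL^2}$,
\begin{align*}
P_T\Psi(f)<B_T(p)+\eta\int_0^TP_{T-s}H_s(f)\,ds.
\end{align*}
In particular, if $a>1$ we may take $\eta=0$, and then $P_T\Psi(f)<B_T(p)$.
\end{theorem}
\begin{proof}
We may assume $2p\le u_1$. Put $b=b(s)=a_s+4\nu\le3$, and fix an integer $j\ge4$ with $j/(1+\gamma)\le j-2$. Define the barrier
\begin{align*}
W_s(u)=8Np^{\,b}\,(u/p-1)_+^j.
\end{align*}
Since $b$ is nonincreasing in $s$, we have $\partial_sW_s\ge0$. We claim that for any quantizer $g$,
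\begin{align}
V_s(g)>W_s(g)\quad\Longrightarrow\quad\partial_s(V_s-W_s)(g)\le\G(V_s-W_s)(g).\label{eq:claim}
\end{align}

Assume the hypothesis of \eqref{eq:claim}, and let $u,m,Q,\delta$ refer to $g$. If $u\ge2p$, then $W_s\ge8Np^b(u/2p)^b\ge Nu^b\ge V_s$. Hence $0<u<2p$, and $\Gamma(g)=0$. Write $x=(u/p-1)_+<1$. By Lemma~\ref{lem:super},
\begin{align*}
N(2p)^b\delta^{1+\gamma}\ge V_s(g)>8Np^bx^j,\qquad\text{so}\qquad\delta\ge x^{j/(1+\gamma)}\ge x^{j-2}.
\end{align*}
If $u\le p/2$, then $u+|\hat g_i|\le p$ for all $i$, and $\G W_s(g)=0$. Otherwise \eqref{eq:gen}, with $|\hat g_i|\le2p|m_i|$ and $|m|\le R$, gives
\begin{align*}
\G W_s(g)\le CNp^b\sum_i(x+2|m_i|)^{j-2}m_i^2\le CNp^b\big(x^{j-2}|m|^2+Q\big)\le CNu^{a_s+4\nu}R^2(\delta+Q).
\end{align*}
For $p\le e^{-CL^2}$ with $C$ large, the last expression is at most $A_s(g)$, because it carries an extra factor $u^{3\nu}$. In both cases $\G W_s(g)\le A_s(g)$, and \eqref{eq:claim} follows from \eqref{eq:V}.

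Now maximize $e^{-s}(V_s-W_s)(g)$ over $s\in[0,T]$ and over the finitely many restrictions $g$ of $f$. Suppose the maximum is positive. It is not attained at $s=0$, since $V_0=0$. At a maximizer we therefore have
\begin{align*}
\partial_s(V_s-W_s)\ge V_s-W_s>0\ge\G(V_s-W_s),
\end{align*}
contradicting \eqref{eq:claim}. Hence $V_T(f)\le W_T(p)=0$.

Finally, \eqref{eq:duhamel} and Lemma~\ref{lem:defect} give
\begin{align*}
B_T(p)+\eta\int_0^TP_{T-s}H_s(f)\,ds-P_T\Psi(f)=\int_0^TP_{T-s}D_s(f)\,ds\ge-V_T(f)+\int_0^TP_{T-s}A_s(f)\,ds.
\end{align*}
We have $A_s(f)>0$, because $Q=0$ implies $\delta=1$. With positive probability no coordinate is fixed, so the last integral is positive.
\end{proof}

\section{Applications}\label{sec:apps}
By a \emph{Hamming ball of mean $p$} we mean the quantizer that equals $1$ below a level of $\sum_ix_i$, equals $0$ above it, and is constant on that level, with mean $p$. For dyadic $p$ and large $n$, a subset of that level can be used instead, which gives a Boolean function. The limits below are the same for both versions.

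\subsection{The exact probability of disagreement}
\begin{theorem}[Borell's inequality on the cube]\label{thm:agree}
For each $\rho\in(0,1)$ there are $p_0,\zeta>0$ with the following property. Let $(X,Y)$ be the DSBS with correlation $\rho$, and let $0<q\le p_0$ and $q^{1+\zeta}\le p\le q$. Then for every $n$ and all quantizers $f,g$ with means $p,q$,
\begin{align*}
\E[f(X^n)g(Y^n)]<\Lambda_\rho(p,q).
\end{align*}
Concentric Hamming balls approach equality as $n\to\infty$. Hence \eqref{eq:intro1} holds.
\end{theorem}
\begin{proof}
For $\Delta\in\mathbb R$ let $\Psi_\Delta(u)=\int_0^u\Phi(\Phi^{-1}(y)+\Delta)\,dy$. Then $\Psi_\Delta''(u)=e^{-\Delta t-\Delta^2/2}$, so $\Psi_\Delta$ is $(2,1+|\Delta|)$-regular. The maps $\Psi_\Delta'$ and $\Psi_{-\Delta}'$ are mutually inverse. Young's inequality gives
\begin{align}
uv\le\Psi_\Delta(u)+\Psi_{-\Delta}(v),\qquad\text{with equality if }\Phi^{-1}(v)=\Phi^{-1}(u)+\Delta.\label{eq:young}
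\end{align}
Take $\Delta=(\Phi^{-1}(q)-\Phi^{-1}(p))/\sqrt{1-\rho}$. By \eqref{eq:mills},
\begin{align*}
0\le\Delta\le\frac{\zeta\log(1/q)}{\sqrt{1-\rho}\,R(q)}\le C\zeta\sqrt{\log(1/q)}.
\end{align*}
For $\zeta$ and $p_0$ small enough, Theorem~\ref{thm:main} with $\eta=0$ thus applies to both $(\Psi_\Delta,f)$ and $(\Psi_{-\Delta},g)$.

The source can be generated as follows. With probability $\rho$, set $X_i=Y_i$ to a common uniform sign, and otherwise draw them independently. The common signs form a restriction $z$ at time $T$, and $X^n,Y^n$ are independent given $z$. Writing $B^{\pm}$ for the function \eqref{eq:B} of $\Psi_{\pm\Delta}$, we get
\begin{align*}
\E[f(X^n)g(Y^n)]=\E[u(f^z)u(g^z)]\le P_T\Psi_\Delta(f)+P_T\Psi_{-\Delta}(g)<B_T^+(p)+B_T^-(q).
\end{align*}
Use the same $Z$ in the definitions of $B_T^+(p)$ and $B_T^-(q)$. By the choice of $\Delta$, equality then holds in \eqref{eq:young} for every $Z$, so
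\begin{align*}
B_T^+(p)+B_T^-(q)=\E\Big[\Phi\Big(\frac{\Phi^{-1}(p)+\sqrt\rho\,Z}{\sqrt{1-\rho}}\Big)\Phi\Big(\frac{\Phi^{-1}(q)+\sqrt\rho\,Z}{\sqrt{1-\rho}}\Big)\Big]=\Lambda_\rho(p,q).
\end{align*}
The statement about balls is the central limit theorem for $n^{-1/2}\sum_i(X_i,Y_i)$.
\end{proof}

With $f=g=\one_A$, the theorem gives the dimension-free isoperimetric profile of the noisy cube at small volumes: every set of measure $p\le p_0$ has $\Pr(Y^n\notin A\mid X^n\in A)>1-\Lambda_\rho(p,p)/p$, and this is sharp. It also determines the one-sided quantized maximal correlation of~\cite{DBOS} at small bias, for all sources with a uniform binary input.

\begin{corollary}[Single-side quantization]
Let $X$ be a uniform sign and let $Y$ be arbitrary, with $\rho=\rho_m^2(X;Y)\in(0,1)$. For dyadic $p\le p_0(\rho)$, the supremum of the squared correlation between a Boolean function of $X^n$ with mean $p$ and a real function of $Y^n$, over all $n$, equals
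\begin{align*}
\frac{\Lambda_\rho(p,p)-p^2}{p(1-p)}.
\end{align*}
\end{corollary}
\begin{proof}
The best function of $Y^n$ is $\E[f\mid Y^n]$, and its squared correlation with $f$ is $\mathrm{Var}(\E[f\mid Y^n])/(p(1-p))$. The variables $\E[X_i\mid Y_i]$ are independent, with mean zero and variance $\rho$. Expanding $f=\sum_S\hat f(S)\prod_{i\in S}x_i$ gives $\E[\E[f\mid Y^n]^2]=\sum_S\rho^{|S|}\hat f(S)^2$. This equals $\E[f(X^n)f(\tilde Y^n)]$ for a DSBS $(X,\tilde Y)$ with correlation $\rho$, so Theorem~\ref{thm:agree} applies.
\end{proof}

\subsection{The most informative bit of a given bias}
Let $X$ be a uniform sign, and let $\mu=\E[X\mid Y]$, so that $\E\mu^2=\rho_m^2(X;Y)$. We call the channel from $X$ to $Y$ \emph{symmetric} if $\mu$ and $-\mu$ have the same law, and an \emph{erasure channel} if $\mu\in\{-1,0,1\}$ almost surely. Let $i_\rho(p)=I(\one\{Z\le\Phi^{-1}(p)\};Z')$, where $Z,Z'$ are standard Gaussians with correlation $\sqrt\rho$.

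\begin{theorem}[Most informative bit at small bias]\label{thm:info}
Consider a symmetric channel that is not an erasure channel, and let $\rho=\rho_m^2(X;Y)$. There is $p_0>0$ such that, for every $n$, the output bit $J$ of any quantizer of $X^n$ with mean $0<p\le p_0$ satisfies
\begin{align*}
I(J;Y^n)<i_\rho(p).
\end{align*}
Hamming balls approach equality as $n\to\infty$. Hence \eqref{eq:intro2} holds.
\end{theorem}
It is known that the erasure channel with the same maximal correlation conveys at least as much information~\cite{Sam,PW}. The proof uses a quantitative form of this comparison, whose surplus pays for the term in $\eta$.
\begin{proof}
The assumption gives $0<\E\mu^4<\rho<1$. Let $\Psi(u)=u\log u+(1-u)\log(1-u)$. Then $\Psi''=e^{\vartheta(t)}/\U(u)$ with $e^{\vartheta(t)}=\varphi(t)/(\Phi(t)\Phi(-t))$. By \eqref{eq:mills}, $|\vartheta'|\le2$ and $|\vartheta''|\le1$, so $\Psi$ is $(1,2)$-regular. Moreover $e^{\vartheta(t)}$ is within absolute constant factors of $1+|t|$. Thus \eqref{eq:B2} gives $B_s''(u)\le C/\min\{u,1-u\}$, and
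\begin{align}
H_s\le C\tilde K,\qquad\tilde K\triangleq K\big(u^{-3}+(1-u)^{-3}\big),\label{eq:HK}
\end{align}
with $C$ absolute. Note also that $i_\rho(p)=B_T(p)-\Psi(p)$.

Extend the quantizer $f$ multilinearly to $[-1,1]^n$. Let $\mu'$ equal $\pm1$ with probability $\rho/2$ each, and $0$ otherwise. For $\lambda\in[0,1]$, let $\xi_1,\dots,\xi_n$ be i.i.d., each drawn as $\mu'$ with probability $\lambda$ and as $\mu$ otherwise. Put $F(\lambda)=\E\Psi(f(\xi))$. Then
\begin{align*}
F(0)=I(J;Y^n)+\Psi(p),\qquad F(1)=P_T\Psi(f).
\end{align*}
The derivative $F'(\lambda)$ is the sum over $i$ of the change in the expectation when $\xi_i$ is switched from $\mu$ to $\mu'$. Given the other coordinates, write $f(\xi)=v+y\xi_i$, where $|y|\le\min\{v,1-v\}$. For symmetric $\xi_i$,
\begin{align*}
\E\Psi(v+y\xi_i)-\Psi(v)=v\,\E\psi_1\Big(\frac{y\xi_i}v\Big)+(1-v)\,\E\psi_1\Big(\frac{y\xi_i}{1-v}\Big).
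\end{align*}
All even moments of $\mu'$ equal $\rho$, and those of $\mu$ are at most $\rho$. By the power series of $\psi_1$, the change is at least
\begin{align*}
\frac{\rho-\E\mu^4}{12}\;y^4\big(v^{-3}+(1-v)^{-3}\big).
\end{align*}
This is a convex function of $(v,y)$.

Now condition only on which of the other coordinates were drawn as a nonzero $\mu'$, and on their values. Each coordinate is of this kind with probability $\lambda\rho$, and the remaining ones stay independent with mean zero. By multilinearity, the conditional mean of $(v,y)$ is the mean and the $i$th coefficient of the corresponding restriction of $f$. Define $s$ by $r_s=\lambda\rho$. In the restriction process, coordinate $i$ is free at time $s$ with probability $e^{-s}$, and otherwise contributes nothing to $\tilde K$. Jensen's inequality therefore gives
\begin{align*}
F'(\lambda)\ge\frac{\rho-\E\mu^4}{12}\,e^sP_s\tilde K(f),\qquad\text{and so}\qquad F(1)-F(0)\ge\frac{\rho-\E\mu^4}{12\rho}\int_0^TP_s\tilde K(f)\,ds.
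\end{align*}
Apply Theorem~\ref{thm:main} with $a=1$ and $\eta=(\rho-\E\mu^4)/(12C\rho)$, where $C$ is the constant in \eqref{eq:HK}. The two integrals cancel, leaving $F(0)<B_T(p)$. This is the stated inequality.

For Hamming balls, the pair $\big(J,(n\rho)^{-1/2}\sum_i\E[X_i\mid Y_i]\big)$ converges in law to $(\one\{Z\le\Phi^{-1}(p)\},Z')$ by the central limit theorem. Data processing and the lower semicontinuity of mutual information give $\liminf_nI(J;Y^n)\ge i_\rho(p)$.
\end{proof}

\section{Examples}\label{sec:examples}
In both examples $f$ is the indicator of a subcube of codimension $d$, with $p=2^{-d}$ and $t=\Phi^{-1}(p)$.

\begin{example}[The bias must be small]
For the DSBS, $p-\E[f(X^n)f(Y^n)]\le pd(1-\rho)/2$. On the other hand, if $d(1-\rho)\le1$, then
\begin{align*}
p-\Lambda_\rho(p,p)=\int_\rho^1\frac{e^{-t^2/(1+r)}}{2\pi\sqrt{1-r^2}}\,dr\ge c\sqrt{1-\rho}\,\varphi(t)\ge c'p\sqrt{d(1-\rho)},
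\end{align*}
with absolute constants $c,c'$. The subcube beats the Gaussian value whenever $d(1-\rho)$ is below an absolute constant. So the threshold in Theorem~\ref{thm:agree} must satisfy $p_0\le e^{-\Omega(1/(1-\rho))}$ as $\rho\to1$.
\end{example}

\begin{example}[Erasure channels must be excluded]
For any bit $J$ of mean $p\le1/2$ with posterior probability $u$, the mutual information equals $p\,\E[\log(u/p)\mid J=1]$ plus a term in $[0,2p]$. For the subcube and erasure probability $1-\rho$, this is at least $\rho\,p\log(1/p)$.

In the Gaussian case, given $J=1$ we have $u=\Phi(\xi)$ with $\xi=\sqrt{1-\rho}\,t+\rho\,\tau/\sqrt{1-\rho}+\sqrt\rho\,Z$. Here $\tau\ge0$ is the overshoot past the threshold, it is independent of $Z$, and it has subexponential tails on the scale $1/|t|$. Since $\log\Phi(x)=-x^2/2-\log|x|+O(1)$ as $x\to-\infty$, we get
\begin{align*}
i_\rho(p)=p\big(\rho t^2/2+O(1)\big)=p\big(\rho\log(1/p)-\rho\log|t|+O(1)\big).
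\end{align*}
The subcube is strictly better for all large $d$. Thus, among nontrivial symmetric channels, Theorem~\ref{thm:info} fails exactly for the erasure channels.
\end{example}

\appendices
\section{Proof of Lemma~\ref{lem:level}}\label{app:level}
Constants here depend only on $\beta$. Put
\begin{align*}
\lambda_i=\psi_\beta'(m_i),\qquad\sigma_i^2=2(\lambda_im_i-\log\cosh\lambda_i),\qquad\sigma^2=\sum_i\sigma_i^2.
\end{align*}
Since $\beta<1$, the $\lambda_i$ are bounded, $|\lambda_i|\ge|m_i|$, and $\lambda_i=m_i+O(|m_i|^3)$. The convex conjugate of $\psi_1$ is $\log\cosh$, and $\psi_\beta\le\psi_1$. Therefore $\log\cosh\lambda_i\le\lambda_im_i-\psi_\beta(m_i)$, and
\begin{align*}
m_i^2\le2\psi_\beta(m_i)\le\sigma_i^2=m_i^2+O(m_i^4).
\end{align*}
It suffices to prove $\sigma^2/2\le R(u)^2/2+CQ/R(u)$, and we may assume $\sigma>R(u)\ge\sqrt{2/\pi}$. Choose $v<u$ with $R(v)=\sigma$, and let $y=\sigma(\sigma+\Phi^{-1}(v))$. By \eqref{eq:mills}, $0<y<1$.

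\emph{Tilting.} The sum $S=\sum_i\lambda_i(X_i-m_i)$ satisfies $\E[fS]=0$ and $\E e^S=e^{-\sigma^2/2}$. Let $\tilde\E$ denote expectation under the density $e^{S+\sigma^2/2}$, and let $\chi(x)=x_+e^{-x}$. Then
\begin{align*}
uy=\E[f\cdot(S+y)]\le\E(S+y)_+=e^{y-\sigma^2/2}\,\tilde\E\chi(S+y).
\end{align*}
The same change of measure, applied to $\sigma(Z-\sigma)$ in place of $S$, gives
\begin{align*}
vy=\sigma\,\E(Z+\Phi^{-1}(v))_+=e^{y-\sigma^2/2}\,\E\chi(\sigma Z+y).
\end{align*}
We have $\E\chi(\sigma Z+y)\ge c/\sigma$, and we show below that
\begin{align}
\big|\tilde\E\chi(S+y)-\E\chi(\sigma Z+y)\big|\le CQ/\sigma^2.\label{eq:edge}
\end{align}
It follows that $u/v\le1+CQ/\sigma$. By \eqref{eq:mills}, the derivative of $R^2/2$ with respect to $\log(1/u)$ is less than $1$. Hence
\begin{align*}
\sigma^2/2-R(u)^2/2\le\log(u/v)\le CQ/R(u),
\end{align*}
as required.

\emph{Proof of \eqref{eq:edge}.} Under $\tilde\E$ the $X_i$ are independent, with means $\tanh\lambda_i=m_i+O(|m_i|^3)$. So the first four moments of $\lambda_i(X_i-m_i)$ are $O(m_i^4)$, $\sigma_i^2+O(m_i^4)$, $O(m_i^4)$ and $O(m_i^4)$. Its characteristic function $\phi_i$ therefore satisfies
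\begin{align*}
|\phi_i(\xi)-e^{-\sigma_i^2\xi^2/2}|\le Cm_i^4(|\xi|+\xi^4).
\end{align*}
Since $|\phi_i(\xi)|^2=1-\sin^2(\lambda_i\xi)/\cosh^2\lambda_i$, both $|\phi_i(\xi)|$ and $e^{-\sigma_i^2\xi^2/2}$ are at most $e^{-c\sin^2(\lambda_i\xi)}$. Telescoping the products gives
\begin{align*}
\Big|\prod_i\phi_i(\xi)-e^{-\sigma^2\xi^2/2}\Big|\le C\min\{1,Q(|\xi|+\xi^4)\}\,e^{-c\sum_i\sin^2(\lambda_i\xi)}.
\end{align*}
Discard the zero $\lambda_i$ and let $w_i=\lambda_i^2/|\lambda|^2$, noting that $|\lambda|$ is comparable to $\sigma$. As in Haagerup's argument~\cite{Haa}, convexity gives
\begin{align*}
e^{-c\sum_i\sin^2(\lambda_i\xi)}\le\sum_iw_i\,e^{-c\sin^2(\lambda_i\xi)/w_i}.
\end{align*}
The Fourier transform of $\chi$ is $(1+\mathrm i\xi)^{-2}$. So the left side of \eqref{eq:edge} is at most
\begin{align*}
C\sum_iw_i\int\frac{\min\{1,Q(|\xi|+\xi^4)\}}{1+\xi^2}\,e^{-c\sin^2(\lambda_i\xi)/w_i}\,d\xi.
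\end{align*}
On $|\lambda_i\xi|\le\pi/2$ the exponential is at most $e^{-c\sigma^2\xi^2}$, and this range contributes at most $CQ/\sigma^2$ to the $i$th integral. On $|\lambda_i\xi-j\pi|\le\pi/2$ with $j\ne0$, the exponential has integral at most $C/\sigma$, while $(1+\xi^2)^{-1}\le C\lambda_i^2/j^2$. These ranges contribute at most $C\sum_iw_i\lambda_i^2/\sigma\le CQ/\sigma^3$ in total. Since $\sigma\ge\sqrt{2/\pi}$, this proves \eqref{eq:edge}. \hfill$\square$

\section{Proof of Lemma~\ref{lem:restr}}\label{app:restr}
Since $K\le1$, we may assume $\sqrt\kappa\le(1-\rho)/4$. Then $\theta_i^2\le(1-\rho)/4$ for all $i$. So the sum of $\theta_jX_j$ over $F$, or over $F\setminus\{i\}$, has variance at least $(1-\rho)/4$. Also $\sum_j|\theta_j|^3\le\sqrt\kappa$ by Cauchy--Schwarz. The Berry--Esseen theorem~\cite{Petrov} bounds the distance between the distribution functions of such a sum and of the Gaussian with the same variance by $C\sum_j|\theta_j|^3$. Hence each of these sums falls in any interval of length $y\ge\sqrt\kappa$ with probability at most $Cy$.

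Let $g=\min\{1,\ell_+/\sqrt\kappa\}$. For $i\in F$, write $\ell=\ell_i+\theta_ix_i$. Under the restriction,
\begin{align*}
\big|\widehat{g^z}_i\big|=\frac1{2\sqrt\kappa}\int_{-|\theta_i|}^{|\theta_i|}\Pr\big(0<\ell_i+x<\sqrt\kappa\big)\,dx\le C|\theta_i|.
\end{align*}
Thus $K(g^z)\le C\kappa$.

For $\sqrt\kappa\le y\le1$ we have $|f-g|\le\one\{|\ell|\le y\}+h/y$ pointwise. Taking $y^2=\max\{\kappa,u(h^z)\}$ gives $\E|f^z-g^z|\le Cy$. Put $w=f^z-g^z$, so that $|w|\le1$. For any unit vector $\lambda$, the inequalities of H\"older and Khintchine give
\begin{align*}
\langle\lambda,\hat w\rangle\le\|w\|_{2/k}\,\big\|\langle\lambda,X^n\rangle\big\|_{2/(2-k)}\le C(\E|w|)^{k/2}\le Cy^{k/2}.
\end{align*}
Therefore
\begin{align*}
K(f^z)\le8K(g^z)+8|\hat w|^4\le C\kappa+Cy^{2k}\le C\kappa+C\,u(h^z)^k,
\end{align*}
where the last step uses $k\ge1$. \hfill$\square$

\end{document}
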